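\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

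\title{Precise tail asymptotics for the $\Phi^4_3$ measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the tails of the $\Phi^4_3$ measure are given by its loop expansion, at any coupling. For every smooth test function $\psi$, three loops determine $\log\mu(\scal{\Phi,\psi}>K)$ up to $O(K^\delta)$ for all $\delta>0$, uniformly in the volume. If $\psi$ has no zero of infinite order, finitely many loops give an asymptotic equivalent of the probability itself. We compute the corrections of order $K^3$, $K^{9/4}$ and $K^2\log K$ to the quartic rate.
\end{abstract}

\section{Introduction}

The $\Phi^4_3$ measure is the basic example of an interacting Euclidean field in three dimensions. It was first built by phase cell and cluster expansions \cite{GJ73,FO76}. More recently it has been obtained from its Langevin dynamic \cite{Hai14,MW17,MW20,GH21}, following the proposal of \cite{PW81}. On the torus $\T_M$ of side $M$, it is formally proportional to $e^{-S}$, where
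\[
S(\varphi)=\int_{\T_M}\Big(\frac12|\nabla\varphi|^2+\frac12\varphi^2+\frac14\varphi^4\Big)\,dx .
\]
If one keeps only the quartic term, H\"older's inequality suggests that the probability of the event $\scal{\Phi,\psi}>K$ is roughly $\exp(-K^4/(4\|\psi\|_{4/3}^4))$. The purpose of this article is to find its actual size.

Let $\xi$ be space-time white noise on $\R\times\T_M$. Let $\xi_\eps$ be its mollification at parabolic scale $\eps$ by a smooth, even, compactly supported function $\varrho$ of integral one. We consider
\begin{equation}\label{e:Phi}
\begin{gathered}
(\partial_t-\Delta+1)\Phi=-\Phi^3+C_g^\eps\Phi+J+g\sqrt2\,\xi_\eps,\\
C_g^\eps=g^2\cc_1\eps^{-1}-g^4(\cc_2\log\eps^{-1}+\cc_3).
\end{gathered}
\end{equation}
Here $J$ is a smooth function of space, $\cc_1=6\|P*\varrho\|_{L^2(\R^4)}^2$ with $P$ the heat kernel, and $\cc_2=3/(8\pi^2)$. The finite part $\cc_3\in\R$ is arbitrary and fixed. The solutions converge as $\eps\to0$, and the $\Phi^4_3$ measure $\mu_M$ is the unique invariant measure of the limit for $g=1$ and $J=0$; see \cite{HS22} and the references there. Other couplings and noise strengths reduce to this case by rescaling the field and space-time.

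The parameter $g$ serves to define the loop expansion. Insert $\Phi=\sum_{j\ge0}g^j\Phi_j$ into \eqref{e:Phi} and look for stationary solutions order by order. Then $\Phi_0$ is the classical solution $\varphi$ of
\begin{equation}\label{e:classical}
-\Delta\varphi+\varphi+\varphi^3=J,
\end{equation}
and each further $\Phi_j$ is obtained by applying $(\partial_t-\Delta+1+3\varphi^2)^{-1}$ to a polynomial in the noise and the previous terms. We will see that these terms have limits $\Phi_j^J$ as $\eps\to0$. Given $\psi$, set
\[
W_n(h)=\int_0^h\E\scal{\Phi_{2n}^{h'\psi}(0),\psi}\,dh',\qquad
I_N(K)=\sup_{K^3/2\le h\le2K^3}\Big(hK-\sum_{n=0}^NW_n(h)\Big).
\]
By Wick's theorem, $W_n$ is a finite sum of renormalised Feynman integrals. It is the $n$-loop term of the free energy in the external field $h\psi$. For large $K$, convex duality gives $I_0(K)=\min\{S(\varphi):\scal{\varphi,\psi}=K\}$.

By a \emph{test function} we mean either a smooth function on a fixed torus, or a function in $C_c^\infty(\R^3)$ viewed on all sufficiently large tori. In the second case, all error terms are uniform in $M$. Our main result is the following.

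\begin{theorem}\label{t:main}
Let $\psi$ be a test function with $\|\psi\|_{4/3}=1$, and let $K\to\infty$.
\begin{enumerate}
\item[(i)] For every $\delta>0$,
\[
\log\mu_M(\scal{\Phi,\psi}>K)=-I_3(K)+O(K^\delta).
\]
\item[(ii)] Suppose that $\psi$ has no zero of infinite order on $\T_M$. Then, for every sufficiently large $N$, there is a constant $C\in(0,\infty)$ such that
\[
\mu_M(\scal{\Phi,\psi}>K)=(C+o(1))\,K^{-2}e^{-I_N(K)}.
\]
\end{enumerate}
\end{theorem}

Part (ii) applies to every non-zero real analytic function, and so to the magnetisation and to every Fourier mode. The first terms of the expansion can be written in closed form. Let $\Upsilon$ be the odd solution of $-\Upsilon''(\tau)+\Upsilon(\tau)^3=\tau$ with $0\le\Upsilon(\tau)\le\tau^{1/3}$ for $\tau\ge0$, and put
\[
c_*=\frac43\int_\R\tau\big(\tau^{1/3}-\Upsilon(\tau)\big)\,d\tau,\qquad
\mathcal N(\psi)=\int_{\{\psi=0,\ \nabla\psi\ne0\}}|\nabla\psi|^{3/4}\,d\mathcal H^2 .
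\]
We will check that $0<c_*<\infty$ and $\mathcal N(\psi)<\infty$.

\begin{theorem}\label{t:explicit}
For every test function with $\|\psi\|_{4/3}=1$ there is a constant $c_\psi$ such that, for all $\delta>0$,
\begin{equation}\label{e:explicit}
\begin{split}
\log\mu_M(\scal{\Phi,\psi}>K)={}&-I_0(K)+\frac{\sqrt3}{4\pi}K^3\int|\psi|
-\frac{3}{16\pi^2}K^2\log K\int|\psi|^{2/3}\\
&+c_\psi K^2+O(K^{3/2+\delta}).
\end{split}
\end{equation}
The classical term satisfies
\begin{equation}\label{e:nodal}
I_0(K)=\tfrac14K^4+c_*\mathcal N(\psi)K^{9/4}+o(K^{9/4}).
\end{equation}
If $\psi$ has no zero on $\T_M$, there are polynomials $p_i$ of degree at most $i/2$ such that
\begin{equation}\label{e:full}
\mu_M(\scal{\Phi,\psi}>K)=(1+o(1))\exp\Big(\sum_{i=0}^4K^{4-i}p_i(\log K)\Big).
\end{equation}
\end{theorem}

Since $\mu_M$ is even, we obtain the exact range of quartic integrability. The endpoint is decided by the sign of the cubic term.

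\begin{corollary}
For any test function $\psi\neq0$, the integral $\int\exp(\frac\beta4\scal{\Phi,\psi}^4)\,d\mu_M$ is bounded in $M$ if $\beta<\|\psi\|_{4/3}^{-4}$, and is infinite if $\beta\ge\|\psi\|_{4/3}^{-4}$.
\end{corollary}

The closest earlier result is that of Hairer and Steele \cite{HS22}, who proved that this integral is bounded in $M$ for sufficiently small $\beta$. It improved on the stretched exponential bounds of \cite{MW20,GH21}, and was extended to the fractional model in the full subcritical regime by Duch, Gubinelli and Rinaldi \cite{DGR23}. These results give upper bounds of the form $Ce^{-cK^4}$. Finer information is known when the model itself contains a small parameter. We mention the large deviation principle \cite{KM24} for $\Phi^4_3$, the expansions \cite{SZZ21,GST24} for $\Phi^4_2$, and the Laplace asymptotics of \cite{FK21}, which also rest on Taylor expanding a modelled distribution in the noise strength.

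As in \cite{HS22}, we study a tilted measure through its Langevin dynamic. Our tilt is the linear one of Cram\'er and of Bahadur and Ranga Rao \cite{BR60}, with $J=h\psi$ and $h\approx K^3$. The principle that a strong external field makes the theory weakly coupled goes back at least to Spencer \cite{Spe74}, and the formal loop expansion is classical \cite{Jac74}. The difficulty here is that the effective coupling is not small where $\psi$ is very flat. We measure it at each point by a local mass $m(x)$, modelled on the auxiliary function used for Schr\"odinger operators in \cite{She95}, and prove a pointwise expansion in powers of $m(x)^{-1/2}$. The main tool converts classical sub- and supersolutions into sub- and supersolutions of the renormalised equation. To pass from the Laplace transform to the tail, we let $h$ vary with the noise fixed and measure how long the observable stays near $K$.

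\begin{remark}
We do not obtain an asymptotic equivalent when $\psi$ has a zero of infinite order, in particular when it vanishes on an open set. In that case the error $O(K^\delta)$ contains a non-perturbative contribution from the region where $m$ is small. We also do not compute the constant in Theorem~\ref{t:main}(ii).
\end{remark}

\subsubsection*{Notation and Conventions}

Functions on $\T_M$ are identified with periodic functions on $\R^3$, and cube roots are real. We write $B_R$ for the closed ball in $\R^3$, and set $Q_R=[-R^2,0]\times B_R$ and $\fB_R=[-R^2,R^2]\times B_R$. H\"older spaces on $\R^4$ are parabolic. For a random variable, $\|\cdot\|_q$ is the norm in $L^q(\PP)$. Estimates involving $q$ hold for every finite $q\geq1$.

Throughout, $\delta>0$ is small, $p=\lceil3/\delta\rceil$, $\lambda$ exceeds a large constant $\lambda_0$, and $J=h\psi$ with $0\le h\le2\lambda^3$. The local mass is
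\[
m(x)=\lambda^\delta\vee\max_{0\le k\le p}|\nabla^kJ(x)|^{1/(k+3)},
\]
so that $|J|\le m^3$ and $m\les\lambda$. Implicit constants may depend on $\psi$, $\delta$, $q$ and the order of an expansion, but not on $\lambda$, $h$, $x$ or $M$. We write $A\prec B$ if $A\les\lambda^{C\delta}B$ for a constant $C$ which is \emph{independent of $\delta$ and $q$}.

\subsection{Article Structure}

Section~\ref{s:main} states the estimates we need and deduces Theorem~\ref{t:main}. Section~\ref{s:explicit} does the same for Theorem~\ref{t:explicit}. The remaining sections prove these estimates. We construct barriers in Section~\ref{s:barriers}, bound the coefficients $\Phi_j$ in Section~\ref{s:coeff}, and compare the solution with its expansion in Section~\ref{s:bounds}.

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We drop the index $M$. Let $\mu^J$ be the probability measure proportional to $e^{\scal{\Phi,J}}\mu(d\Phi)$, which exists by \cite{HS22}.

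\begin{lemma}
The measure $\mu^J$ is invariant for the limit of \eqref{e:Phi} with $g=1$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the stationary solution without source. Put
\[
N_T=\sqrt2\,\xi(\mathbf 1_{[0,T]}J),\qquad A_T=\scal{\Phi(T)-\Phi(0),J}-N_T .
\]
For the stationary lattice dynamic, which is reversible, $A_T$ is the time integral of a function of the field. Hence the law of $(\Phi(0),\Phi(T),A_T)$ is symmetric in its first two entries. This passes to the continuum, because the lattice measures converge to $\mu$ and the lattice solutions converge jointly with the noise (\cite[Thm~1.1]{HM18} and \cite[Thms~2.2 and~5.6]{HS22}).

By Girsanov's theorem, the solution with source $J$ started from $\mu^J$ is obtained by weighting the law of $\Phi$ by a constant multiple of
\[
\exp\big(\scal{\Phi(0),J}+\tfrac12N_T\big)=\exp\big(\tfrac12\scal{\Phi(0)+\Phi(T),J}-\tfrac12A_T\big).
\]
This weight has the same symmetry, so $\Phi(0)$ and $\Phi(T)$ still have the same law.
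\end{proof}

From now on, $\Phi=\Phi^J$ is a stationary solution with marginal $\mu^J$, driven by the same noise as the $\Phi_j=\Phi^J_j$. The differences $\Phi-\Phi_1$ and $\Phi_1^J-\Phi_1^{J'}$ are continuous functions, as are the $\Phi_j$ with $j\ne1$. The central estimate, proved in Section~\ref{s:bounds}, is the following.

\begin{theorem}\label{t:local}
For every $L\ge1$,
\[
\Big\|\Big(\Phi-\sum_{j=0}^L\Phi_j\Big)(0,x)\Big\|_q\prec m(x)^{(1-L)/2}.
\]
\end{theorem}

We also need the following bounds on the coefficients. The first is proved in Section~\ref{s:recursion} and the second after Proposition~\ref{p:gradient}.

\begin{proposition}\label{p:coeff}
For $j\ge0$ and $k\in\{0,1,2\}$ with $(j,k)\ne(1,0)$,
\begin{equation}\label{e:coeff}
\|(h\partial_h)^k\Phi_j(0,x)\|_q\prec m(x)^{1-j/2}.
\end{equation}
Moreover, if $\|\psi\|_{4/3}=1$,
\begin{equation}\label{e:W0}
|W_0'(h)-h^{1/3}|+|hW_0''(h)-\tfrac13h^{1/3}|\prec1 .
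\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $Y=\scal{\Phi,\psi}$ for the observable under $\mu$, and set
\[
W(h)=\log\int e^{hY}d\mu,\qquad \CW=\sum_{n\le N}W_n,
\]
\[
Y_h=\scal{\Phi^{h\psi}(0),\psi},\qquad
\tilde Y_h=\sum_{j\le2N+1}\scal{\Phi_j^{h\psi}(0),\psi}.
\]
For odd $j$, the field $\Phi_j$ is odd in $\xi$. Therefore $\E\tilde Y_h=\CW'(h)$, while $\E Y_h=W'(h)$.

\emph{Step 1: the Laplace transform.} Theorem~\ref{t:local} gives $\|Y_h-\tilde Y_h\|_q\prec\int|\psi|m^{-N}$. This is bounded for bounded $h$, by taking $\lambda$ constant. Now let $h\asymp\lambda^3$. In case (i) we take $N=3$ and use $|\psi|\le m^3/h$. In case (ii), compactness of the torus gives $m\gtrsim\lambda^{c}$ everywhere, with $c>0$ independent of small $\delta$. There we take any $N\ge7/c$, and then $\delta$ small. We obtain
\begin{equation}\label{e:Yerr}
\|Y_h-\tilde Y_h\|_q\prec h^{-1}\ \text{ in case (i)},\qquad
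\|Y_h-\tilde Y_h\|_q\les h^{-2}\ \text{ in case (ii)}.
\end{equation}
Take expectations and integrate in $h$. For some constant $c_0$, this gives
\begin{equation}\label{e:Werr}
W=\CW+O(h^{C\delta})\ \text{ in case (i)},\qquad W=\CW+c_0+o(1)\ \text{ in case (ii)}.
\end{equation}
Chernoff's bound now yields the upper bound in (i).

\emph{Step 2: varying the source.} Let $\lambda=K$ and $H=[K^3/2,2K^3]$. The variable $\scal{\Phi_1(0),\psi}$ is Gaussian with variance at most $\int\psi^2$. Together with \eqref{e:coeff}, this shows that $\tilde Y_h-W_0'(h)$ and its first two derivatives in $\log h$ have $L^q$ norms $\prec K^{1/2}$ on $H$. By Sobolev embedding and \eqref{e:W0}, the process $h\mapsto\tilde Y_h$ has a $C^1$ version for which, with probability $1-O(K^{-q})$,
\begin{equation}\label{e:monotone}
\tilde Y_h=h^{1/3}+O(K^{2/3}),\qquad\partial_h\tilde Y_h=\tfrac13h^{-2/3}+O(K^{-7/3})\qquad\text{for all }h\in H .
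\end{equation}
The same estimates hold for the expectations $\CW'$ and $\CW''$.

On this event, $\tilde Y_h$ crosses $[K-1,K+3]$ exactly once, at speed $(1+o(1))/(3K^2)$. So if $I$ is a subinterval of length at least $K^{-5}$, Fubini's theorem gives
\[
\int_H\PP(\tilde Y_h\in I)\,dh=(1+o(1))\,3K^2|I| .
\]
Let $\eta=K^{-3+C'\delta}$ with $C'$ large in case (i), and $\eta=K^{-4}$ in case (ii). By \eqref{e:Yerr}, for each $h\in H$ we have $|Y_h-\tilde Y_h|\le\eta K^{-\delta}$ with probability $1-O(K^{-q})$. Enlarging and shrinking $I=(y,y+\eta]$ by $\eta K^{-\delta}$, we may thus replace $\tilde Y_h$ by $Y_h$. Since $Y_h$ has the law of $Y$ tilted by $e^{hY-W(h)}$, we get, uniformly in $y\in[K,K+1]$,
\begin{equation}\label{e:crossing}
\int_{(y,y+\eta]}\CZ(v)\,\mu(Y\in dv)=(1+o(1))\,3K^2\eta,\qquad\CZ(v)=\int_He^{hv-W(h)}\,dh .
\end{equation}

\emph{Step 3: conclusion.} In case (i), take $y=K$. By \eqref{e:Werr} we have $\CZ\le\exp(I_3(K)+O(K^{C'\delta}))$ on $(K,K+\eta]$. Hence \eqref{e:crossing} gives the lower bound, since $\delta$ is arbitrary.

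In case (ii), the bounds on $\CW'$ and $\CW''$ show that $hy-\CW(h)$ is strictly concave on $H$, with maximum at $I_N'(y)=(1+o(1))K^3$. Laplace's method and \eqref{e:Werr} give
\[
\CZ(v)=(1+o(1))\sqrt{6\pi}\,K\,e^{I_N(y)-c_0},\qquad v\in(y,y+\eta].
\]
By \eqref{e:crossing},
\[
\mu(y<Y\le y+\eta)=(1+o(1))\sqrt{3/(2\pi)}\;K\eta\,e^{c_0-I_N(y)} .
\]
We sum over consecutive intervals covering $(K,K+1]$, using $I_N'=(1+o(1))K^3$. The event $Y>K+1$ is negligible by Chernoff's bound. This proves (ii) with $C=e^{c_0}\sqrt{3/(2\pi)}$.
\end{proof}

\section{Explicit Asymptotics}\label{s:explicit}

The loop terms simplify wherever $J$ varies slowly on the scale $1/m$. To quantify this, set
\[
D(x)=\lambda^\delta\vee\max_{1\le k\le p}\Big(\frac{|\nabla^kJ(x)|}{m(x)^3}\Big)^{1/k},\qquad\vartheta(x)=\frac{D(x)}{m(x)}\le1 .
\]
If $\vartheta(x)<1$, then $m(x)=|J(x)|^{1/3}$.

\begin{lemma}\label{l:D}
We have
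\[
\int_{\supp\psi}D\prec1,\qquad mD\les\lambda^{3/2},\qquad m^2D\les\lambda^{2+\delta}+|\nabla J|/m\les\lambda^{9/4}.
\]
\end{lemma}

\begin{proof}
The pointwise bounds follow from $|\nabla^kJ|\les\lambda^3$ and $1\vee|\nabla J|^{1/4}\le m\les\lambda$.

For the integral, choose finitely many directions $e$ such that $|\nabla^kJ|\les\max_e|\partial_e^kJ|$ for $k\le p$. On a segment of length $\lambda^{-\delta}$ in direction $e$, let $T$ be a Taylor polynomial of $J$ of order $p$, with complex roots $z_i$. On this segment $|\partial_e^kJ-T^{(k)}|\les\lambda^{k\delta}$. In particular $m^3\gtrsim1\vee|T|$, so that
\[
\big(|\partial_e^kJ|/m^3\big)^{1/k}\les\lambda^\delta+\sum_i\big(\lambda\wedge|t-z_i|^{-1}\big),
\]
where $t$ is the coordinate on the segment and the sum is empty if $T$ is constant. The integral over the segment is $O(\log\lambda)$. Each line needs $O(\lambda^\delta)$ segments, and Fubini's theorem concludes.
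\end{proof}

Consider variables $a_0$ of weight $2$ and $a_k$ of weight $|k|$, where $k$ runs over the non-zero multi-indices. For a formal power series $\pi$ in these variables, let $\pi^{<n}$ be the sum of its terms of weight less than $n$. The next result is proved in Section~\ref{s:gradient}.

\begin{proposition}\label{p:gradient}
For each even $j$ there is a formal power series $\pi_j$, independent of $\psi$ and $M$, whose coefficients are polynomials of degree at most $j/4$ in a variable $s$, with the following property. Suppose that $m(x)\ge\lambda^{2\delta}$, $\vartheta=\vartheta(x)<1$ and $J(x)=\ell^3>0$. Then, for $1\le n\le p$,
\[
\E\Phi_j(0,x)=\ell^{1-j/2}\big(\pi_j^{<n}+O(\vartheta^n\log^C\lambda)\big),\qquad
h\partial_h\varphi(x)=\ell\big(\tfrac13+O(\vartheta)\big),
\]
where $s=\cc_2\log\ell$, $a_0=\ell^{-2}$ and $a_k=\ell^{-3-|k|}\partial^kJ(x)$.

The $\pi_j$ have no terms of weight one. The weight zero terms of $\pi_0$, $\pi_2$ and $\pi_4$ are $1$, $\sqrt3/(4\pi)$ and $c-s/3$, for some constant $c$. That of $\pi_8$ contains no $s^2$.
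\end{proposition}

The case $J(x)<0$ follows by symmetry. At points where $\vartheta=1$ or $m<\lambda^{2\delta}$ we have $\vartheta\ge\lambda^{-\delta}$, and we use \eqref{e:coeff} instead. Hence, at \emph{every} point,
\begin{gather}
|\varphi-J^{1/3}|+|h\partial_h\varphi-\tfrac13J^{1/3}|\prec D,\label{e:first}\\
\big|J\,\E\Phi_{2n}-|J|^{(4-n)/3}w_n\big|\prec m^{2-n}D^2,\qquad n=0,1,2,\label{e:second}
\end{gather}
with $w_0=1$, $w_1=\sqrt3/(4\pi)$ and $w_2=c-\frac{\cc_2}9\log|J|$. Integrating \eqref{e:first} against $\psi$ and using Lemma~\ref{l:D} proves \eqref{e:W0}.

\begin{proof}[Proof of \eqref{e:explicit}]
Take $\lambda=h^{1/3}$, and put $\alpha=\frac{\sqrt3}{4\pi}\int|\psi|$. We integrate \eqref{e:second} in $x$ using Lemma~\ref{l:D}, and note that $|J\,\E\Phi_6|\prec\lambda$. This gives $W_0'(h)=h^{1/3}+O(\lambda^{-3/4+C\delta})$ and, after integrating in $h$,
\begin{gather*}
(W_1+W_2+W_3)(h)=\alpha h+T(h)+O(\lambda^{3/2+C\delta}),\\
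T(h)=h^{2/3}\Big(c_\psi'-\frac{\cc_2}6\log h\int|\psi|^{2/3}\Big).
\end{gather*}
The first estimate gives $I_0'(y)=y^3+O(y^{5/4+C\delta})$, and therefore
\[
I_0(K-\alpha)=I_0(K)-\alpha K^3+\tfrac32\alpha^2K^2+O(K^{5/4+C\delta}).
\]
On $H$, the function $h(K-\alpha)-W_0(h)$ has second derivative at most $-cK^{-2}$, and it is maximal at $K^3+O(K^2)$. Since $|T'|\les K^{-1}\log K$ there,
\[
I_3(K)=I_0(K-\alpha)-T(K^3)+O(K^{3/2+C\delta}).
\]
The claim follows from Theorem~\ref{t:main}(i).
\end{proof}

\begin{proof}[Proof of \eqref{e:full}]
If $\psi$ has no zero and $\lambda=h^{1/3}$, then $m\asymp\lambda$ and $\vartheta\les\lambda^{\delta-1}$ everywhere. Proposition~\ref{p:gradient} with $n=5$ gives
\[
h\CW'(h)=\sum_{i=0}^4\lambda^{4-i}r_i(\log\lambda)+O(\lambda^{-1/2}),
\]
with polynomials $r_i$ of degree at most $i/2$. By the assertion about $\pi_8$, we even have $\deg r_4\le1$. Hence $\CW(h)=\sum_{i\le4}\lambda^{4-i}\tilde r_i(\log\lambda)+o(1)$, with $\deg\tilde r_i\le i/2$ and $\tilde r_0=\frac34$.

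Substitute $\lambda=Kz$. Up to $o(1)$, the function $hK-\CW(h)$ is $K^4$ times an analytic function of $(z,K^{-1},K^{-2}\log K)$. When the last two variables vanish, this analytic function is $z^3-\frac34z^4$, which has a non-degenerate maximum at $z=1$. By the implicit function theorem, its maximum over $z$ is analytic in those two variables. Expanding it and applying Theorem~\ref{t:main}(ii) gives \eqref{e:full}.
\end{proof}

\begin{proof}[Proof of \eqref{e:nodal}]
On $\R_+$, the functions $(\tau^{1/3}-8\tau^{-7/3})_+$ and $\tau^{1/3}$ are a sub- and a supersolution of the equation for $\Upsilon$, so a solution lies between them. It is unique, since the modulus of the difference of two solutions is convex, sublinear and zero at the origin. Thus $F(\tau)=\tau(\tau^{1/3}-\Upsilon(\tau))$ is non-negative, integrable and not identically zero, which gives $0<c_*<\infty$.

If $z_1<z_2<\cdots$ are zeros of $\psi$ on a segment in a coordinate direction $e$, Rolle's theorem gives $|\partial_e\psi(z_i)|\les(z_{i+2}-z_i)^2$. So $\sum_i|\partial_e\psi(z_i)|^{3/4}\les1$, and $\mathcal N(\psi)<\infty$ by the area formula.

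Let $\lambda=h^{1/3}$. It suffices to prove that
\begin{equation}\label{e:layer}
h^{4/3}-hW_0'(h)=\int J(J^{1/3}-\varphi)=\lambda^{9/4}\mathcal N(\psi)\int_\R F+o(\lambda^{9/4}).
\end{equation}
Indeed, this integrates to $W_0(h)=\frac34h^{4/3}-(c_*\mathcal N(\psi)+o(1))h^{3/4}$, whose Legendre transform is \eqref{e:nodal}.

Fix a small $\eta>0$ and take $\delta\ll\eta$. Let $\chi$ be a smooth function of $\lambda^\eta|\nabla\psi|$ with values in $[0,1]$, equal to $0$ when this quantity is at most $1$ and to $1$ when it is at least $2$. Where $\chi\ne1$ or $|J|>\lambda^{9/4+\eta}$, we have $|\nabla J|/m\les\lambda^{9/4-\eta/3}$. By \eqref{e:second} and Lemma~\ref{l:D}, we may therefore insert $\chi$ in \eqref{e:layer} and restrict the integral to
\[
\Omega=\{|J|\le\lambda^{9/4+\eta},\ |\nabla\psi|\ge\lambda^{-\eta}\}.
\]
Covering $\Omega$ by balls of radius $c\lambda^{-\eta}$ shows that $|\Omega|\les\lambda^{-3/4+C\eta}$.

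For $x\in\Omega$, let $\nu=|\nabla J(x)|^{1/4}$, $\tau=J(x)/\nu^3=O(\lambda^{2\eta})$ and $e=\nabla J(x)/\nu^4$. Put $\bar u(y)=\nu^{-1}\varphi(x+y/\nu)$ and $v(y)=\Upsilon(\tau+e\cdot y)$. Taylor's formula for $J$ gives
\[
(-\Delta+\nu^{-2}+\bar u^2+\bar uv+v^2)(\bar u-v)=O\big(\lambda^{-1/2}(1+|y|)^2\big).
\]
The potential is at least $\frac34v^2$, which is bounded below outside a slab of bounded width. The Feynman--Kac formula therefore yields $\bar u(0)=\Upsilon(\tau)+O(\lambda^{-1/2})$. Up to $o(\lambda^{9/4})$, our integral equals
\[
\int_\Omega\nu^4F(J/\nu^3)\chi\,dx=\int_{|t|\le\lambda^{9/4+\eta}}\int_{\{J=t\}}F(t/\nu^3)\chi\,d\mathcal H^2\,dt,
\]
where we used the coarea formula. For fixed $t$, the vector field $F(t/\nu^3)\chi\nabla\psi/|\nabla\psi|$ has divergence $O(\lambda^{C\eta})$. So replacing $\{J=t\}$ by $\{\psi=0\}$ changes the inner integral by $O(\lambda^{C\eta}|\Omega|)$, which is negligible. We now integrate in $t$ first, and dominated convergence gives \eqref{e:layer}.
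\end{proof}

\section{Regularity Structures and Barriers}\label{s:barriers}

For $x\in\R^3$ and large $\ell$, we call \emph{frame} $(x,\ell)$ the change of variables
\[
u(t,y)=\ell^{-1}\Phi(t/\ell^2,x+y/\ell),\qquad f(y)=\ell^{-3}J(x+y/\ell),\qquad\bar u(y)=\ell^{-1}\varphi(x+y/\ell).
\]
We rename $\ell^{-1/2}g$ as $g$, $\ell\eps$ as $\eps$, and the rescaled white noise as $\xi$. Then \eqref{e:Phi} becomes
\begin{equation}\label{e:frame}
\begin{gathered}
\CE^\eps u:=(\partial_t-\Delta+\sigma)u+u^3-C_g^\eps u-g\sqrt2\,\xi_\eps=f,\\
\sigma=\ell^{-2}+g^4s,\qquad s=\cc_2\log\ell .
\end{gathered}
\end{equation}
The field $\Phi^J$ corresponds to $g=\ell^{-1/2}$.

\subsection{The Local Theory}

Let $\mathsf K$ be the truncated heat kernel of \cite{Hai14}. It is even in space, supported in $\fB_1$ and equal to $P$ near the origin, and $(\partial_t-\Delta)\mathsf K=\delta_0-\mathsf R$ with $\mathsf R$ smooth. Put $X=\sqrt2\,\mathsf K*\xi$, and define $X_\eps$ likewise. In the regularity structure for the $\Phi^4_3$ equation, let $\Theta=\CI(\Xi)$ be the symbol representing $X$. It has degree $-\frac12-\kappa$ with $\kappa$ small, and we set $\gamma=1+3\kappa$. A norm on a large set always means the supremum of the norms on the unit balls in it. We use three facts from \cite{Hai14}.

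\begin{enumerate}
\item[(a)] The lifts $Z_\eps$ of $\sqrt2\,\xi_\eps$, renormalised with $3C_1=\cc_1/\eps$ and $9C_2=\cc_2\log\eps^{-1}+\cc_3$, converge in every $L^q$ to a stationary model $Z$ \cite[Thm~10.22]{Hai14}. On a unit ball, $Z$ depends only on the noise within a bounded distance. Its moments are therefore bounded uniformly in the period.

\item[(b)] The product of at most three elements of $\CD^\gamma$ of regularity $-\frac12-\kappa$ lies in $\CD^\kappa$. There are a reconstruction operator $\CR$ and an integration operator $\CK:\CD^\kappa\to\CD^\gamma$ with $\CR\CK=\mathsf K*\CR$. These operations are multilinear, bounded, of finite range and locally Lipschitz in the model \cite[Thms~3.10, 4.7, 5.12 and Prop.~4.10]{Hai14}.

\item[(c)] Suppose that $U\in\CD^\gamma(Z_\eps)$ and that, up to monomials of degree one,
\[
U(z)=g\Theta+w\mathbf 1-g^3\CI(\Theta^3)-3g^2w\,\CI(\Theta^2)
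\]
for some number $w$. Then $\CR(U^3)=(\CR U)^3-C_g^\eps\CR U$ at $z$. This is the computation in the proof of \cite[Prop.~9.10]{Hai14}.
\end{enumerate}

The constants used in \cite{Hai14} are $C_1=\E X_\eps(0)^2$ and $C_2=2\int\mathsf K(z)(\E X_\eps(z)X_\eps(0))^2dz$. They differ from ours by convergent quantities, which does not affect (a). To check the value of $\cc_2$, note that the covariance of $X$ behaves like $Q(t,y)=\int_{|t|}^\infty P(t',y)\,dt'$ near the origin, and that $18\int_0^\infty PQ^2\,dt=6(4\pi|y|)^{-3}$.

The bounds in (b) are polynomial in the norm of the model. Indeed, a model of norm $A\geq1$ becomes one of norm $O(1)$ when each symbol containing $n$ noises is multiplied by $A^{-n}$.

Fix a sequence $\eps\to0$ along which the models and solutions under consideration converge almost surely. We say that $\CE u=F$ on a cylinder if there are continuous functions $u_\eps$, with $\CE^\eps u_\eps$ continuous, such that
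\[
\CE^\eps u_\eps\to F,\qquad u_\eps-gX_\eps\to u-gX
\]
uniformly on it. By the solution theory of \cite{Hai14}, the field $\Phi^J$ satisfies $\CE u=f$ in each frame.

This notion comes with a \emph{comparison principle}: if $\CE u<\CE u'$ on $Q_R$ and $u<u'$ on its parabolic boundary, then $u\le u'$ on $Q_R$. Indeed, both strict inequalities hold for small $\eps$. The difference $u_\eps'-u_\eps$ is then a supersolution of a linear heat equation with bounded potential, so it is non-negative.

\subsection{Barriers}

The next lemma is deterministic, so it may be applied to functions $b$ which depend on the noise.

\begin{lemma}\label{l:barrier}
There is a constant $C_0$ with the following property. Let $A\ge2$ and $R\ge100$. Suppose that $|\sigma|\le A$, that $|g|\le A^{-C_0}$, and that $Z$ and $b\in C^\gamma$ have norm at most $A$ on $\fB_{4R}$. Then there are continuous functions $v$ and $e$ on $Q_R$, depending analytically on the complex data $(b,g,\sigma)$, whose supremum norms and Lipschitz constants with respect to $b\in C^\gamma$ are at most $|g|A^{C_0}$. If the data are real and $(\partial_t-\Delta)b$ is continuous, then $u[b]=b+gX+v$ satisfies
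\begin{equation}\label{e:barrier}
\CE u[b]=(\partial_t-\Delta+\sigma)b+b^3+e\qquad\text{on }Q_R .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth cut-off, equal to $1$ on $\fB_{2R}$ and supported in $\fB_{3R}$. We identify $b$ and $\chi$ with their Taylor lifts, and solve
\begin{equation}\label{e:fixed}
V=-\CK(\chi N),\qquad N=(3b^2+\sigma)g\Theta+3b(g\Theta+V)^2+(g\Theta+V)^3
\end{equation}
for a function-like $V\in\CD^\gamma$. At $V=0$, the right-hand side is $O(|g|A^C)$ by (b). Every term of $N$ containing $V$ is at least quadratic in $(g,V)$. So for $C_0$ large, the map is a contraction on a ball of radius $|g|A^{C}$. The same holds with $2A$ in place of $A$, and the fixed point is analytic in the data. Set
\begin{equation}\label{e:error}
v=\CR V,\qquad e=(3b^2+\sigma)v+\mathsf R*\big(\chi\CR N-g\sqrt2\,\xi\big).
\end{equation}
Both are $O(|g|A^C)$, and the Lipschitz bounds follow from Cauchy's estimate.

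Now carry out this construction with $Z_\eps$. On $Q_R$, the modelled distribution $U=b+g\Theta+V$ has the form required in (c), with $w=b+v$. Hence $u=\CR U$ satisfies
\begin{align*}
u^3-C_g^\eps u&=b^3+3b^2v-\sigma gX_\eps+\CR N,\\
(\partial_t-\Delta)u&=(\partial_t-\Delta)b+g\sqrt2\,\xi_\eps-\CR N+\mathsf R*\big(\chi\CR N-g\sqrt2\,\xi_\eps\big).
\end{align*}
Adding these identities to $\sigma u$ gives \eqref{e:barrier} for $\CE^\eps$. Finally, $v$ and $e$ converge uniformly as $\eps\to0$, by continuity in the model.
\end{proof}

\section{Bounds for the Loop Coefficients}\label{s:coeff}

\subsection{The Classical Solution}

Let $\theta=1/(p+1)$. By \emph{killed Brownian motion} we mean the process with generator $\Delta$, killed at rate $1+\varphi^2/2$. In a frame, this rate becomes $\ell^{-2}+\bar u^2/2$.

\begin{lemma}\label{l:mass}
We have $|\nabla^k\varphi|\les m^{k+1}$ for $k\le2$, and
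\begin{equation}\label{e:slow}
(1+m(x)|x-x'|)^{\theta-1}\les\frac{m(x')}{m(x)}\les(1+m(x)|x-x'|)^p .
\end{equation}
Moreover, there is $c>0$ such that the following holds in the frame $(x,m(x))$, for $1\le R\le c\,m(x)\lambda^{-\delta}$. The probability that killed Brownian motion started in $B_{R/2}$ leaves $B_R$ alive, or survives until time $R^2/2$, is $\les\exp(-cR^\theta)$.
\end{lemma}

\begin{proof}
We have $|\nabla^kJ(x)|\le m(x)^{k+3}$ for $k\le p$, and $\sup|\nabla^{p+1}J|\les\lambda^3\le m(x)^{p+4}$. Taylor's formula gives the upper bound in \eqref{e:slow}. Exchanging the two points, we see that $d=m(x)|x-x'|$ and $d'=m(x')|x-x'|$ satisfy $d\les d'(1+d')^p$. This gives the lower bound.

In the frame $(x,m(x))$, the function $f$ is bounded in $C^{p+1}(B_3)$, and
\[
-\Delta\bar u+\ell^{-2}\bar u+\bar u^3=f .
\]
Comparison with $\pm C(9-|y|^2)^{-1}$ bounds $\bar u$ on $B_2$. Interior estimates then bound it in $C^2(B_1)$.

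Suppose now that $m(x)>\lambda^\delta$, so that $\max_{k\le p}|\nabla^kf(0)|=1$. We claim that $\sup_{B_1}|\bar u|\gtrsim1$. Otherwise, along some sequence, $f$ would tend to zero as a distribution on $B_1$. By compactness it would tend to zero in $C^p$, which is impossible. Since $\nabla\bar u$ is bounded, it follows that $|\bar u|\gtrsim1$ on a ball of radius $\gtrsim1$ inside $B_1$. In the original variables, Brownian motion started at such a point $x$ is therefore killed before time $m(x)^{-2}$ with probability $\gtrsim1$.

For $R$ as in the statement, \eqref{e:slow} shows that $m\ge c'm(x)R^{\theta-1}>\lambda^\delta$ on the ball corresponding to $B_R$. In the frame, each time interval of length $CR^{2-2\theta}$ that starts in $B_R$ thus kills the process with probability $\gtrsim1$. So the probability of staying alive in $B_R$ until time $R^{2-\theta}/2$ is $\les\exp(-cR^\theta)$. The probability of leaving $B_R$ before that time obeys the same bound.
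\end{proof}

Fix $x$ and work in the frame $(x,\ell)$ with $\ell=m(x)$. Call $x$ \emph{massive} if $\ell\ge\lambda^{2\delta}$. Define a weight $\omega$ and a number $\Lambda\le\lambda^{4\delta}$ by
\[
(\omega(y),\Lambda)=\begin{cases}(1+|y|,\ 1)&\text{if $x$ is massive},\\ \big(1\vee\ell^{-1}m(x+y/\ell),\ \ell^2\big)&\text{otherwise}.\end{cases}
\]
Then $\omega(0)=1$. By Lemma~\ref{l:mass}, on the unit ball around $y$, the functions $\omega$, $f$ and $\nabla^k\bar u$ for $k\le2$ are bounded by a multiple of a power of $\omega(y)$. Consider the positive operators
\[
G=(\partial_t-\Delta+\ell^{-2}+3\bar u^2)^{-1}\ \le\ \bar G=(\partial_t-\Delta+\ell^{-2}+\bar u^2/2)^{-1},
\]
defined on all of space-time by the Feynman--Kac formula.

\begin{lemma}\label{l:weight}
For every $a\ge0$ there is $a'=a'(a,\delta)$ such that $\bar G\omega^a\les\Lambda\omega^{a'}$.
\end{lemma}

\begin{proof}
Let $(\mathsf B_t)_{t<\zeta}$ be the killed motion started at $y$, so that $\bar G\omega^a(y)=\E\int_0^\zeta\omega(\mathsf B_t)^a\,dt$. We always have $\PP(\zeta>t)\le e^{-t/\ell^2}$.

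If $x$ is massive, we also have $\PP(\zeta>R^2)\les e^{-cR^\theta}$ for $1+2|y|\le R\le c\lambda^\delta$. As $\ell\les\lambda$, these two bounds show that each moment of $\zeta$ is bounded by a power of $1+|y|$, up to a constant. (For $|y|\gtrsim\lambda^\delta$ the first bound suffices.) The claim follows by Cauchy--Schwarz.

If $x$ is not massive, let $T$ be large. In order to reach the level $\omega=T^2\omega(y)$, the process must first reach the level $T\omega(y)$, at a point $x'$ with $m(x')\ge T\lambda^\delta$. By \eqref{e:slow}, it must then leave the ball of radius $cT^{1/p}$ in the frame $(x',m(x'))$. By Lemma~\ref{l:mass}, this has probability $\les\exp(-cT^{\theta/p})$. Hence $\sup_{t<\zeta}\omega(\mathsf B_t)/\omega(y)$ has bounded moments. We conclude by Cauchy--Schwarz, since $\|\zeta\|_2\les\ell^2$.
\end{proof}

\subsection{The Recursion}\label{s:recursion}

\begin{proof}[Construction of the $\Phi_j$ and proof of \eqref{e:coeff}]
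Set $\chi=1$ in \eqref{e:fixed} and \eqref{e:error}. We solve these equations, together with
\[
(\partial_t-\Delta+\sigma)b+b^3+e=f,\qquad\sigma=\ell^{-2}+g^4s,
\]
as formal power series in $g$, starting from $b_0=\bar u$ and $V_0=0$. The coefficient $N_j$ involves only $b_i$ and $V_i$ with $i<j$. The same is therefore true of $V_j=-\CK N_j$ and of $e_j$. We then define
\begin{equation}\label{e:recursion}
b_j=-G\Big(e_j+s\,b_{j-4}+\sum_{\substack{i_1+i_2+i_3=j\\ i_1,i_2,i_3<j}}b_{i_1}b_{i_2}b_{i_3}\Big),
\end{equation}
with $b_i=0$ for $i<0$.

We claim that the norms of $b_j\in C^\gamma$, $V_j\in\CD^\gamma$ and $(\partial_t-\Delta)b_j\in L^\infty$ on the unit ball around $(t,y)$ are bounded in $L^q(\PP)$ by a multiple of
\begin{equation}\label{e:tempered}
(\Lambda\log\lambda)^{C_j}\,\omega(y)^{a(j,\delta)},
\end{equation}
where $C_j$ depends only on $j$. This follows by induction. The operations in (b) preserve such bounds, by H\"older's inequality and the moment bounds on $Z$. The operator $G$ preserves pointwise bounds of this form, by Minkowski's inequality and Lemma~\ref{l:weight}. Pointwise bounds on $b_j$ and $(\partial_t-\Delta)b_j$ in $L^q(\PP)$ then give the bound in $C^\gamma$, by the interior $L^q$ estimate for the heat operator with $2-5/q>\gamma$.

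Put
\[
u_j=b_j+\CR V_j+\mathbf 1_{j=1}X .
\]
For $\eps>0$, the computation in Lemma~\ref{l:barrier} shows that $\sum_jg^ju_j$ solves \eqref{e:frame} order by order. The $u_j$ are stationary in time, and their moments grow at most polynomially in space. Since the mass $\ell^{-2}$ is positive, such solutions are unique. Thus
\begin{equation}\label{e:scaling}
\Phi_j(t/\ell^2,x+y/\ell)=\ell^{1-j/2}u_j(t,y).
\end{equation}
By continuity in the model, the right-hand side converges as $\eps\to0$. This constructs $\Phi_j$, and \eqref{e:tempered} at $y=0$ gives \eqref{e:coeff} for $k=0$.

Finally, we differentiate the recursion in $h$, keeping the frame fixed. We have
\[
h\partial_h\bar u=Gf,\qquad h\partial_hG=-G\,(6\bar u\,h\partial_h\bar u)\,G,
\]
and all other operations are multilinear and independent of $h$. The derivatives therefore also satisfy bounds of the form \eqref{e:tempered}.
\end{proof}

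\subsection{Slowly Varying Sources}\label{s:gradient}

\begin{proof}[Proof of Proposition~\ref{p:gradient}]
The point $x$ is massive, so $\omega=1+|y|$ and $\Lambda=1$. We have $|a_k|\le\vartheta^{|k|}$ for $1\le|k|\le p$, and $a_0\le\vartheta^2$. Since $D^{p+1}\ge\lambda^3$, Taylor's formula gives
\[
f(y)=1+\sum_{1\le|k|<n}a_k\frac{y^k}{k!}+O(\vartheta^n\omega^{p+1}).
\]
In the equation
\[
(-\Delta+a_0+\bar u^2+\bar u+1)(\bar u-1)=f-1-a_0,
\]
the potential is at least $\frac34$. Hence $|\bar u-1|\les\vartheta\omega^{p+1}$. With $G_0=(\partial_t-\Delta+3)^{-1}$, we have the identities
\begin{align*}
\bar u-1&=G_0\big(f-1-a_0\bar u-3(\bar u-1)^2-(\bar u-1)^3\big),\\
G&=G_0-G_0(a_0+3\bar u^2-3)G .
\end{align*}
In particular, $Gf(0)=\frac13+O(\vartheta)$, which is the claim about $h\partial_h\varphi$.

Iterate both identities $n$ times and substitute the result into the recursion. By multilinearity, $u_j(0)$ becomes a polynomial of weight less than $n$ in the $a_k$, plus a remainder. The estimates leading to \eqref{e:tempered} bound this remainder by $\vartheta^n\log^C\lambda$ in $L^q$. The coefficients of the polynomial are built from $s$, the model, polynomials in $y$, the operations in (b), and $G_0$. Their degree in $s$ is at most $j/4$, because $s$ enters only through $g^4s$.

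The expectations of these coefficients still depend on the period $\ell M$ of the noise. Couple the periodic noise with white noise on $\R^4$ so that the two agree on $\R\times B_{\ell M/3}$. The operations in (b) have finite range, and $G_0$ decays exponentially. Passing to the noise on $\R^4$ therefore causes an error $O(e^{-c\ell})=O(\vartheta^n)$. The resulting expectations define $\pi_j$. The terms of weight one vanish, by the symmetry $y\mapsto-y$.

The terms of weight zero correspond to $f=\bar u=1$ and $a_0=0$. In that case
\[
(\partial_t-\Delta+3)u_1=\sqrt2\,\xi_\eps,\qquad(\partial_t-\Delta+3)u_2=-3u_1^2+\cc_1/\eps .
\]
By the choice of $\cc_1$ and dominated convergence in Fourier variables,
\[
\lim_{\eps\to0}\E u_2=\int_{\R^3}\Big(\frac1{|k|^2}-\frac1{|k|^2+3}\Big)\frac{dk}{(2\pi)^3}=\frac{\sqrt3}{4\pi}.
\]
The coefficient of $s^i$ in $u_{4i}$ involves no noise. It is the coefficient of $\sigma^i$ in the root $u=1-\sigma/3+O(\sigma^3)$ of $u^3+\sigma u=1$. This gives the assertions about $\pi_4$ and $\pi_8$.
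\end{proof}

\section{Bounds for the Equation with a Source}\label{s:bounds}

We first need a version, with a source, of the local a priori bound of Moinat and Weber \cite{MW20}. We derive it from Lemma~\ref{l:barrier} by induction on scales, in the spirit of Chevyrev and Gubinelli \cite{CG25}.

\begin{lemma}\label{l:apriori}
Let $u$ be the field $\Phi^J$ in a frame $(x,\ell)$, and let $g=\ell^{-1/2}$. If $R\ge1$, $A$ is large enough and $|f|\le A^3$ on $B_{R+1}$, then
\[
\PP\Big(\sup_{Q_R}|u-gX|>40A\Big)\les R^5A^{-q}.
\]
\end{lemma}

\begin{proof}
Let $\ell_n=2^n\ell$, and choose $n_0$ with $10A\le2^{n_0}<20A$. Let $X_n$ be the field which corresponds, in the original variables, to $gX$ in the frame $(x,\ell_n)$. Put $c=1/(4C_0)$.

Consider the event that, for every $n\ge0$, the model in the frame $(x,\ell_n)$ has norm at most $(\ell_n\vee\ell_{n_0})^c$ on $\fB_{2^n(R+1)+400}$. By a union bound over unit balls and over $n$, its complement has probability $\les R^5A^{-q}$. We work on this event. The kernels defining $X_n$ and $X_{n-1}$ agree near the origin, so in the region of interest
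\begin{equation}\label{e:increments}
|X_n-X_{n-1}|\les\ell_n^{1/2}(\ell_n\vee\ell_{n_0})^c .
\end{equation}
Let $\mathcal Q_n$ be the backward cylinder at $(0,x)$ of radius $(R+1)/\ell-100/\ell_n$. We show by downward induction that
\begin{equation}\label{e:induction}
|\Phi-X_n|\le\ell_n\quad\text{on }\mathcal Q_n,\qquad n\ge n_0 .
\end{equation}
This holds for all large $n$, by \eqref{e:increments} and the continuity of $\Phi-X_0$.

Assume \eqref{e:induction} for some $n>n_0$, and let $z\in\mathcal Q_{n-1}$. In the frame of scale $\ell_n$, translated so that $z$ is the origin, we have $|u-gX|\le1$ and $|f|\le10^{-3}$ on $Q_{100}$. The function
\[
b(t,y)=\tfrac15+2\cdot10^{-4}(|y|^2-t)
\]
exceeds $2$ on the parabolic boundary of $Q_{100}$, and satisfies $(\partial_t-\Delta)b+b^3>6\cdot10^{-3}$ inside. The coefficient $\sigma$ and the errors $v,e$ of Lemma~\ref{l:barrier} are $O(\ell_n^{-1/4})$. The comparison principle therefore gives $u[-b]\le u\le u[b]$. Hence $|\Phi-X_n|(z)\le\ell_n/4$, and \eqref{e:increments} gives \eqref{e:induction} for $n-1$.

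Finally, \eqref{e:induction} for $n_0$ and \eqref{e:increments} yield $|\Phi-X_0|\le2\ell_{n_0}$ on $\mathcal Q_{n_0}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
We work in the frame $(x,\ell)$ with $\ell=m(x)$ and $g=\ell^{-1/2}$. By \eqref{e:scaling}, we must show that
\begin{equation}\label{e:goal}
\Big\|\Big(u-\sum_{j\le L}g^ju_j\Big)(0)\Big\|_q\prec g^{L+1}.
\end{equation}
By Lemma~\ref{l:apriori} with $R=1$ and by \eqref{e:tempered}, the left-hand side is $\prec1$. This suffices if $x$ is not massive, since then $g\ge\lambda^{-\delta}$.

Let $x$ be massive, so that $\lambda^{-1/2}\les g\le\lambda^{-\delta}$. Put $R=\lambda^{\delta'}$ with $\delta'\ll\delta$. Below, exponents $C$ of $R$ depend on $L$ and $\delta$ but not on $\delta'$. By choosing $\delta'$ last, we can ensure that each factor $R^C$ which occurs is at most $\lambda^{\delta/2}$. In particular, $gR^C$ is small.

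With probability $1-O(R^{-q})$, the following quantities are at most $R^C$: the norms of $Z$, $b_j$ and $(\partial_t-\Delta)b_j$ on $\fB_{4R}$ for $j\le L$, and $\sup_{Q_R}|u-gX|$. This follows from \eqref{e:tempered} and Lemma~\ref{l:apriori}. By H\"older's inequality, the complement of this event contributes negligibly to \eqref{e:goal}. We argue deterministically on the event.

\emph{Step 1: an approximate solution.} Let $b_*=\sum_{j\le L}g^jb_j$ and $u_*=u[b_*]$. For a moment, regard $g$ as a complex variable with $|g|\le R^{-C}$, keeping $\ell$ and $s$ fixed. The function $v$ and the right-hand side of \eqref{e:barrier} are analytic in $g$ and bounded by $R^C$. On $Q_R$, their Taylor coefficients up to order $L$ are those of the formal series in Section~\ref{s:recursion}. Indeed, each coefficient involves a bounded number of operations of finite range, so it does not see the cut-off $\chi$. For the actual value of $g$, Cauchy's estimate gives
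\begin{equation}\label{e:approx}
|\CE u_*-f|+\Big|u_*-\sum_{j\le L}g^ju_j\Big|\le g^{L+1}R^C=:\eta\qquad\text{on }Q_R .
\end{equation}
We also have $|b_*-\bar u|\le gR^C$ and $|u-u_*|\le R^C$ on $Q_R$.

\emph{Step 2: a linear barrier.} Let $R^{1/2}\le r\le R$. Let $\chi_r\ge0$ be a smooth cut-off which vanishes on $\fB_{r/2}$ and equals $1$ outside the interior of $\fB_r$. Define
\[
w=2\chi_r+\bar G\big(2|(\partial_t-\Delta)\chi_r|+R^{-C_1}\big).
\]
Then $w\ge0$, $w\ge2$ on the parabolic boundary of $Q_r$, and
\begin{equation}\label{e:super}
(\partial_t-\Delta+\ell^{-2}+\bar u^2/2)\,w\ge R^{-C_1}.
\end{equation}
By Lemma~\ref{l:weight} and interior estimates, $w$ has norm at most $R^C$ in $C^\gamma(\fB_{4R})$. Starting from $Q_{r/4}$, the killed motion reaches the support of $\chi_r$ with probability $\les e^{-cr^\theta}$, by Lemma~\ref{l:mass}. We can therefore fix $C_1$, depending only on $\delta$, such that $w\le1/(2R)$ on $Q_{r/4}$.

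\emph{Step 3: improving the bound.} Suppose that $|u-u_*|\le a$ on $Q_r$, where $4\eta R^{C_1}\le a\le R^C$. Put $u_\pm=u[b_*\pm aw]$. The Lipschitz bounds of Lemma~\ref{l:barrier} give
\begin{align*}
\pm(u_\pm-u_*)&=a\big(w+O(gR^C)\big),\\
\pm(\CE u_\pm-\CE u_*)&=a\big((\partial_t-\Delta+\sigma+3b_*^2\pm3b_*aw+a^2w^2)w+O(gR^C)\big).
\end{align*}
Now $3b_*^2\pm3b_*aw+a^2w^2\ge\frac34b_*^2\ge\frac12\bar u^2-gR^C$, and $\sigma\ge\ell^{-2}$. By \eqref{e:super}, the second line is at least $\frac12aR^{-C_1}>\eta$. In view of \eqref{e:approx}, this means that $\CE u_-<f<\CE u_+$ on $Q_r$. The first line shows that $u_-<u<u_+$ on the parabolic boundary. The comparison principle yields $u_-\le u\le u_+$ on $Q_r$, and hence
\[
|u-u_*|\le a/R\qquad\text{on }Q_{r/4}.
\]

We iterate Step 3, starting from $r=R$ and $a=R^C$. Since $\eta\gtrsim\lambda^{-(L+1)/2}$, the number of steps needed to reach $a<4\eta R^{C_1}$ is bounded independently of $\lambda$. The radius therefore stays above $R^{1/2}$, and we obtain $|u-u_*|(0)\le4\eta R^{C_1}$. Together with \eqref{e:approx}, this proves \eqref{e:goal}.
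\end{proof}

\end{document}
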